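\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Pesin manifolds without a continuous splitting]{$C^1$ Pesin manifolds without a continuous splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pesin's stable manifold theorem and Katok's horseshoe theorem for $C^1$ diffeomorphisms that preserve, near the support of a hyperbolic measure, a suitable continuous sub-bundle, flag or non-strict cone field. Neither domination nor a continuous splitting is needed. An example shows that a continuous splitting over the support alone does not suffice.
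\end{abstract}

\maketitle

\section{Introduction}

Stable manifolds turn information about Lyapunov exponents into information about nearby orbits. For uniformly hyperbolic sets they exist in class $C^1$ \cite{HPS}. For general invariant measures they were constructed by Pesin \cite{P76} and Ruelle \cite{R79}, who assumed that the derivative is H\"older continuous. Examples of Pugh \cite{Pugh} and Bonatti--Crovisier--Shinohara \cite{BCS} show that this assumption cannot simply be deleted. (Barreira--Valls \cite{BV} give an analytic weakening of it.)

Two geometric substitutes are known. The first is domination of the Oseledets splitting. In that case the stable manifold theorem was stated by Ma\~n\'e \cite{M84} and proved by Abdenur--Bonatti--Crovisier \cite{ABC} and Avila--Bochi \cite{AB}; for horseshoes see Gelfert \cite{G}. The second, found by Cao--Mi--Zou \cite{CMZ1}, is that the Oseledets splitting extends to a continuous invariant splitting of the tangent bundle. Their sequel \cite{CMZ2} is the work closest to ours. It requires such a splitting only on a neighborhood of the support. It obtains local manifolds of sub-exponentially varying size, identifies the global manifolds dynamically, and proves shadowing and horseshoe theorems. The entropy formula for continuous splittings is studied in \cite{BLT}. Under either substitute, the stable and the unstable bundles are both continuous, and hence uniformly transverse.

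\medskip

Here we dispense with the splitting. Continuity of either one of the two bundles already yields both families of manifolds, and considerably less is enough.

\medskip

Let $M$ be a closed Riemannian manifold with distance $d$, let $f\in{\rm Diff}^1(M)$, and let $\mu$ be an invariant Borel probability measure. We take $\mu$ ergodic; as in \cite{CMZ1}, other measures are handled through their ergodic components. We call $\mu$ \emph{hyperbolic} if its exponents are nonzero and both signs occur. We then write $E^s\oplus E^u$ for the measurable Oseledets splitting, and $\chi^s<0<\chi^u$ for the exponents closest to zero. The \emph{stable set} of $x$ is
$$
W^s(x)=\Big\{y:\ \limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)<0\Big\},
$$
and $W^u(x)$ is the stable set for $f^{-1}$. A Borel function $T\ge1$ is \emph{tempered} if $\frac1n\log T(f^nx)\to0$ as $n\to\pm\infty$ for almost every $x$.

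Let $N\subset M$ be compact. A \emph{continuous flag} on $N$ is a chain of continuous sub-bundles $0=V_0\subset V_1\subset\dots\subset V_k=T_NM$. A \emph{cone field of dimension $u$} on $N$ is a closed set $\mathscr C\subset T_NM$, stable under scalar multiplication, each fiber of which contains a $u$-dimensional subspace. They are \emph{invariant} if $DfV_i(y)=V_i(fy)$, respectively $Df\mathscr C(y)\subset\mathscr C(fy)$, whenever $y,fy\in N$. The inclusion need not be strict, and the cones may have empty interior.

Our main result follows. Section \ref{s:main} contains a more general form, which allows zero exponents and flags that are continuous only almost everywhere.

\begin{theorem}\label{t:main}
Let $\mu$ be an ergodic hyperbolic measure of $f\in{\rm Diff}^1(M)$. Suppose that some compact neighborhood of $\supp\mu$ carries one of the following:
\begin{enumerate}[\rm(A)]
\item a continuous invariant flag such that, for each $i$, the exponents of $\mu$ on $V_i/V_{i-1}$ have a single sign, which may depend on $i$ in any way;
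\item an invariant cone field $\mathscr C$ of dimension $\dim E^u$ such that $\mathscr C(x)\cap E^s(x)=\{0\}$ for $\mu$-almost every $x$.
\end{enumerate}
Then, for $\mu$-almost every $x$, the sets $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ manifolds, tangent at $x$ to $E^s(x)$ and $E^u(x)$.

Moreover, for each $a\in(\chi^s,0)$ there is a tempered function $T$ such that $W^s(x)$ contains an embedded disk of radius at least $T(x)^{-2}$ around $x$ on which
$$
d(f^ny,f^nz)\le T(x)e^{an}d(y,z),\qquad n\ge0.
$$
The symmetric statement holds for $W^u(x)$.
\end{theorem}

If $E\oplus F$ is a continuous splitting as in \cite[Theorem 1.1]{CMZ1}, then each of the flags $0\subset E\subset TM$ and $0\subset F\subset TM$ satisfies (A) by itself. If $E^s\oplus E^u$ is dominated, the usual strictly invariant cones satisfy (B). Condition (B) also admits non-strict cones, of the kind used by Wojtkowski \cite{W} to prove that exponents are nonzero. Section \ref{s:ex} gives examples, covered by Theorem \ref{t:main}, in which $E^s\oplus E^u$ has no continuous extension even to $\supp\mu$.

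The same hypotheses give a version of Katok's theorem \cite{K80,KH}.

\begin{theorem}\label{t:horse}
Under the assumptions of Theorem \ref{t:main}, for every $\varepsilon>0$ there are $n\ge1$ and a compact set $H_0=f^nH_0$ such that $f^n|_{H_0}$ is conjugate to a full shift, $H=\bigcup_{j<n}f^jH_0$ is uniformly hyperbolic, and $h_{\rm top}(f|_H)>h_\mu(f)-\varepsilon$. All invariant measures on $H$ can be required to lie in a given neighborhood of $\mu$.
\end{theorem}

Finally, the neighborhood cannot be replaced by the support, either in Theorem \ref{t:main} or in \cite[Theorem A]{CMZ2}. This is in contrast with the dominated case.

\begin{theorem}\label{t:counter}
There are $f\in{\rm Diff}^1(\TT^4)$ and an ergodic hyperbolic measure $\mu$ with support $\TT^2\times\{0\}$ such that $E^s$ and $E^u$ are constant plane fields, while $W^s(x)$ and $W^u(x)$ are one-dimensional for $\mu$-almost every $x$.
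\end{theorem}

The proofs in \cite{CMZ1,CMZ2} keep iterated disks close to one continuous bundle, measuring slopes along the other. We have no such pair of bundles, and we make no attempt to control slopes at intermediate times. Instead we bound the length of a tangent vector along an orbit segment by its lengths at the two ends. This \emph{three-point inequality}, reminiscent of Ma\~n\'e's quasi-Anosov condition \cite{M77}, holds on Bowen balls of a fixed radius. It lets us solve a boundary value problem of Shilnikov's type \cite{Sh} by Hadamard's path-lifting method (see \cite{Pl}). No modulus of continuity of $Df$ enters. The invariant manifolds are limits of the solutions.

\section{Stable manifolds from a three-point inequality}\label{s:nonlinear}

Fix $L>1$ bounding $\|Df\|$ and $\|Df^{-1}\|$. For $x,y\in M$ and $a\in\RR$, put
\begin{align*}
B_n(x,\delta)&=\{y:\ d(f^jx,f^jy)<\delta\ \text{ for }0\le j\le n\},\\
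E^a(y)&=\Big\{v\in T_yM:\ \limsup_{n\to+\infty}\tfrac1n\log\|Df^nv\|\le a\Big\},\\
W^a(x)&=\Big\{y:\ \limsup_{n\to+\infty}\tfrac1n\log d(f^nx,f^ny)\le a\Big\}.
\end{align*}

\begin{definition}
An interval $(a,b)$ is a \emph{persistent gap} of the ergodic measure $\mu$ if there are $K\ge1$, $\delta>0$ and a Borel set $\Lambda$ with $\mu(\Lambda)>0$ such that
\begin{equation}\label{e:three}
\|Df^jv\|\le K\big(e^{aj}\|v\|+e^{-b(n-j)}\|Df^nv\|\big),\qquad 0\le j\le n,
\end{equation}
whenever $x,f^nx\in\Lambda$, $y\in B_n(x,\delta)$ and $v\in T_yM$.
\end{definition}

Reversing time shows that $(-b,-a)$ is then a persistent gap for $f^{-1}$. The goal of this section is the following criterion.

\begin{theorem}\label{t:crit}
Let $(a,b)$ be a persistent gap of $\mu$ with $a<0$, and put $b_0=\min\{b,0\}$. There is a tempered function $T$ such that the following hold for $\mu$-almost every $x$.
\begin{enumerate}[\rm(i)]
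\item There is a $T(x)$-bi-Lipschitz $C^1$ embedding
$$\phi_x:\{p\in E^a(x):\|p\|<1/T(x)\}\to M$$
such that $\phi_x(0)=x$ and $D\phi_x(0)$ is the inclusion. For $y,z$ in its image $W^a_{\rm loc}(x)$ and $n\ge0$, we have $d(f^ny,f^nz)\le T(x)e^{an}d(y,z)$.
\item $W^a(x)=\bigcup_{n\ge0}f^{-n}W^a_{\rm loc}(f^nx)$. This set is an injectively immersed $C^1$ manifold, with tangent space $E^a(y)$ at each of its points $y$.
\item $W^\beta(x)=W^a(x)$ for all $\beta\in[a,b_0)$.
\end{enumerate}
\end{theorem}

We first adjust the set $\Lambda$. Put $\lambda=(a+b)/2$ and $\sigma=(b-a)/2$.

The measure of $\Lambda$ may be taken arbitrarily close to $1$. Indeed, replace $\Lambda$ by the set of points that visit it within $m$ iterates both forwards and backwards. Then \eqref{e:three} still holds, with $K$ multiplied by $(Le^{|a|+|b|})^m$.

No exponent of $\mu$ lies in $(a,b)$. To see this, take $y=x$ and a vector of exponent less than $b$, and let $n\to\infty$ along the returns to $\Lambda$ in \eqref{e:three}; this gives $\|Df^jv\|\le Ke^{aj}\|v\|$. Thus $T_xM=E^-(x)\oplus E^+(x)$ almost everywhere, where $E^-=E^a$ and $E^+$ is the sum of the Oseledets spaces with exponents at least $b$. Let $P_x$ and $Q_x$ be the projections onto $E^-(x)$ and $E^+(x)$; we often omit the subscript.

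By Oseledets' theorem, the norms of these projections are tempered. Also $Q_x=Df^{-m}Q_{f^mx}Df^m$, and similarly for $P_x$. So we may remove from $\Lambda$ a set of small measure and increase $K$ to get
\begin{equation}\label{e:osel}
\|Q_xv\|\le Ke^{-\lambda m}\|Df^mv\|,\qquad \|P_xv\|\le Ke^{\lambda m}\|Df^{-m}v\|
\end{equation}
for all $x\in\Lambda$, $v\in T_xM$ and $m\ge0$. In particular $\|P_x\|,\|Q_x\|\le K$. By Lusin's theorem we may also assume that $\Lambda$ is compact and that $P_x$ is continuous on it. We use the charts $\kappa_x=\exp_x^{-1}$.

The first lemma says that only half of the data at each end of a segment is needed in \eqref{e:three}.

\begin{lemma}\label{l:apriori}
There are $r>0$, $n_*\ge1$ and $C\ge1$ with the following property. Let $x,f^nx\in\Lambda$ with $n\ge n_*$, and let $y\in B_n(x,r)$ and $v\in T_yM$. Put $\xi=D\kappa_xv$ and $\zeta=D\kappa_{f^nx}Df^nv$. Then
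\begin{equation}\label{e:apriori}
\|Df^jv\|\le C\big(e^{aj}\|P\xi\|+e^{-b(n-j)}\|Q\zeta\|\big),\qquad0\le j\le n.
\end{equation}
Moreover, with $\hat\zeta=e^{-\lambda n}\zeta$,
\begin{equation}\label{e:cross}
16\max\{\|Q\xi\|,\|P\hat\zeta\|\}\le\|\xi\|+\|\hat\zeta\|\le2\big(\|P\xi\|+\|Q\hat\zeta\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$ with $4K^2e^{-\sigma m}\le1/16$, and let $n_*=2m$. Choose $r<\delta$ so small that every $\kappa_z$ is defined and $2$-bi-Lipschitz on $B(z,3r)$, and that
$$
\|Df^{\pm m}(z)D\kappa_zw\|\le2\|Df^{\pm m}w\|
$$
for every vector $w$ based in $B(z,r)$. This is possible by compactness, because $m$ is fixed.

Put $u_j=e^{-\lambda j}\|Df^jv\|$. By \eqref{e:three},
\begin{equation}\label{e:uj}
u_j\le2K\big(e^{-\sigma j}\|\xi\|+e^{-\sigma(n-j)}\|\hat\zeta\|\big).
\end{equation}
Let $\theta=e^{-\sigma(n-2m)}\le1$. By \eqref{e:osel} and \eqref{e:uj},
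\begin{align*}
\|Q\xi\|&\le2Ku_m\le\tfrac1{16}\big(\|\xi\|+\theta\|\hat\zeta\|\big),\\
\|P\hat\zeta\|&\le2Ku_{n-m}\le\tfrac1{16}\big(\theta\|\xi\|+\|\hat\zeta\|\big).
\end{align*}
Since $P+Q$ is the identity, \eqref{e:cross} follows. Inserting \eqref{e:cross} in the two terms that contain $\theta$, we get
$$
\|\xi\|\le2\big(\|P\xi\|+\theta\|Q\hat\zeta\|\big),\qquad\|\hat\zeta\|\le2\big(\theta\|P\xi\|+\|Q\hat\zeta\|\big).
$$
Substitute these bounds in \eqref{e:uj} and use $\theta\le e^{2\sigma m}\min\{e^{-\sigma j},e^{-\sigma(n-j)}\}$. This gives \eqref{e:apriori} with $C=8Ke^{2\sigma m}$.
\end{proof}

Let $\rho=r/(4C)$. For $x,f^nx\in\Lambda$ with $n\ge n_*$, define
\begin{gather*}
\Psi_{x,n}:B_n(x,r)\to E^-(x)\times E^+(f^nx),\qquad y\mapsto(P\kappa_xy,\ Q\kappa_{f^nx}f^ny),\\
R_{x,n}=\{(p,q)\in E^-(x)\times E^+(f^nx):\ \|p\|<\rho,\ \|q\|<\rho e^{b_0n}\}.
\end{gather*}

\begin{lemma}\label{l:branch}
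There is a $C^1$ map $G=G_{x,n}:R_{x,n}\to B_n(x,r/2)$ such that $G(0)=x$, $\Psi_{x,n}\circ G={\rm id}$, and for $0\le j\le n$,
\begin{equation}\label{e:lip}
d\big(f^jG(p,q),f^jG(p',q')\big)\le C\big(e^{aj}\|p-p'\|+e^{-b(n-j)}\|q-q'\|\big).
\end{equation}
These maps have two further properties.
\begin{enumerate}[\rm(1)]
\item If a path $c$ in $B_n(x,r)$ starts at $x$ and $\Psi_{x,n}\circ c$ stays in $R_{x,n}$, then $c=G\circ\Psi_{x,n}\circ c$.
\item Suppose that $n'>n$, $f^{n'}x\in\Lambda$, $(p,q)\in R_{x,n}$ and
\begin{equation}\label{e:extend}
KCL^{n'-n}\big(e^{an}\|p\|+\|q\|\big)<\rho e^{b_0n'}.
\end{equation}
Then $G_{x,n}(p,q)=G_{x,n'}(p,q')$ for some $q'$ whose norm is at most the left side of \eqref{e:extend}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{x,n}$. We have $D\Psi\,v=(P\xi,Q\zeta)$, so \eqref{e:apriori} with $j=0$ shows that $\Psi$ is a local diffeomorphism.

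Given $w\in R_{x,n}$, let $c_w$ be the maximal lift under $\Psi$ of the path $t\mapsto tw$, $0\le t\le1$, with $c_w(0)=x$. Since $e^{aj}\le1$ and $e^{-b(n-j)}e^{b_0n}\le1$, inequality \eqref{e:apriori} shows that each $f^jc_w$, $0\le j\le n$, has speed less than $2C\rho=r/2$. Thus $c_w$ is Lipschitz and stays in a compact subset of $B_n(x,r)$. It therefore has a limit at the end of its domain, and maximality forces that domain to be $[0,1]$.

Set $G(w)=c_w(1)$. Cover the path $t\mapsto tw$ by finitely many successive local inverses of $\Psi$ that define $c_w$. The same inverses define $c_{w'}$ for $w'$ near $w$. So $G$ agrees near $w$ with a local inverse of $\Psi$, and is $C^1$. Integrating \eqref{e:apriori} along segments of the convex set $R_{x,n}$ gives \eqref{e:lip}. Property (1) is the uniqueness of lifts.

For (2), let $c(t)=G_{x,n}(tp,tq)$. For $n\le j\le n'$,
$$
d(f^jc(t),f^jx)\le CL^{n'-n}\big(e^{an}\|p\|+\|q\|\big)<\rho e^{b_0n'}/K.
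$$
Hence $c$ lies in $B_{n'}(x,r)$. The first coordinate of $\Psi_{x,n'}c(t)$ is $tp$, and the second is bounded by the left side of \eqref{e:extend}. Now apply (1) with $n'$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Call a point \emph{typical} if it is Oseledets regular and visits $\Lambda$ with frequency $\mu(\Lambda)$ in both time directions. Typical points form an invariant set of full measure. Along a typical orbit, the wait from time $n$ to the next visit to $\Lambda$ is $o(|n|)$.

\begin{claim}\label{c:local}
Let $x\in\Lambda$ be typical, and let $n_1<n_2<\cdots$ be its return times to $\Lambda$ that are at least $n_*$. The maps $\gamma_i(p)=G_{x,n_i}(p,0)$ converge on $\{\|p\|<\rho\}$ to a $C^1$ embedding $\gamma_x$. It satisfies $\gamma_x(0)=x$, $P\kappa_x\gamma_x(p)=p$ and
\begin{equation}\label{e:contract}
d(f^j\gamma_x(p),f^j\gamma_x(p'))\le Ce^{aj}\|p-p'\|,\qquad j\ge0.
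\end{equation}
The image of $D\gamma_x(p)$ is $E^a(\gamma_x(p))$.
\end{claim}

\begin{proof}
We have $a<b_0$ and $n_{i+1}-n_i=o(n_i)$. So for large $i$, condition \eqref{e:extend} holds with $n=n_i$, $n'=n_{i+1}$, $q=0$ and every $\|p\|<\rho$. Lemma \ref{l:branch}(2) and \eqref{e:lip} give
$$
d(\gamma_i(p),\gamma_{i+1}(p))\le KC^2\rho\,L^{n_{i+1}-n_i}e^{an_i-bn_{i+1}}=e^{-(b-a)n_i+o(n_i)}.
$$
Hence $\gamma_i$ converges uniformly. The two identities and \eqref{e:contract} pass to the limit. In particular $\|p-p'\|\le2K\,d(\gamma_x(p),\gamma_x(p'))$.

Let $y=\gamma_x(p)$; it belongs to $B_n(x,r)$ for every $n$. For $v\in E^a(y)$, take $j=0$ and $n=n_i\to\infty$ in \eqref{e:apriori}. We get $\|v\|\le C\|PD\kappa_xv\|$, so $PD\kappa_x$ is injective on $E^a(y)$.

Now let $p_i\to p$. We have $PD\kappa_xD\gamma_i(p_i)={\rm id}$ and $\|Df^jD\gamma_i(p_i)\|\le Ce^{aj}$ for $j\le n_i$. So the sequence $D\gamma_i(p_i)$ is bounded, and each of its limit points is a right inverse of $PD\kappa_x$ with values in $E^a(y)$. There is only one such map, and its image is all of $E^a(y)$. Thus $D\gamma_i(p_i)$ converges whenever $p_i\to p$, to a limit depending only on $p$. This is equivalent to locally uniform convergence of $D\gamma_i$ to a continuous limit, and the claim follows.
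\end{proof}

Next we show that these disks capture every orbit that approaches fast enough.

\begin{claim}\label{c:capture}
Let $x$ be typical, $c_0\ge1$ and $\beta\in[a,b_0)$. For all sufficiently large $s$ with $f^sx\in\Lambda$, every point $y$ such that
\begin{equation}\label{e:fast}
d(f^nx,f^ny)\le c_0e^{\beta n}\quad\text{for all }n\ge0
\end{equation}
satisfies $f^sy=\gamma_{f^sx}(p)$ for some $p$ with $\|p\|\le Kc_0e^{\beta s}$.
\end{claim}

\begin{proof}
Put $x'=f^sx$ and $y'=f^sy$, and let $n_1<n_2<\cdots$ be the return times of $x'$ that are at least $n_*$. As $s\to\infty$,
\begin{equation}\label{e:gaps}
\frac{n_1}{s}\to0,\qquad\sup_i\frac{n_{i+1}-n_i}{s+n_i}\to0.
\end{equation}
For large $s$, the point $y'$ lies in every $B_n(x',r)$, and $\Psi_{x',n_i}(y')=(p,q_i)$ with
$$
\|p\|\le Kc_0e^{\beta s},\qquad\|q_i\|\le Kc_0e^{\beta(s+n_i)}.
$$

We show by induction that $y'=G_{x',n_i}(p,q_i)$. The minimizing geodesic from $x'$ to $y'$ and its first $n_1$ iterates have length at most $c_0L^{n_1}e^{\beta s}$. By \eqref{e:gaps}, this is less than $\rho e^{b_0n_1}/K$ for large $s$. Lemma \ref{l:branch}(1) then gives the case $i=1$.

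To pass from $i$ to $i+1$, we check \eqref{e:extend}. Its left side is at most $2K^2Cc_0L^{n_{i+1}-n_i}e^{\beta(s+n_i)}$, and its right side is at least $\rho e^{b_0(n_{i+1}-n_i)}e^{b_0(s+n_i)}$. Since $\beta<b_0$, \eqref{e:gaps} shows that \eqref{e:extend} holds for all $i$ once $s$ is large. Lemma \ref{l:branch}(2) completes the induction.

Finally, $d(y',G_{x',n_i}(p,0))\le Ce^{-bn_i}\|q_i\|\to0$ by \eqref{e:lip}. Hence $y'=\gamma_{x'}(p)$.
\end{proof}

For typical $x$, let $t=t(x)\ge0$ be the first time with $f^tx\in\Lambda$. Put
$$
T(x)=\max\{2KC,1/\rho\}\,(Le^{-a})^{2t},\qquad\phi_x=f^{-t}\circ\gamma_{f^tx}\circ Df^t|_{E^a(x)}.
$$
Since $t(f^nx)=o(|n|)$, the function $T$ is tempered. By Claim \ref{c:local}, $\phi_x$ is defined and $T(x)$-bi-Lipschitz on the ball of radius $1/T(x)$, and $D\phi_x(0)$ is the inclusion. For $y,z$ in its image and $n\ge t$,
$$
d(f^ny,f^nz)\le2KCe^{a(n-t)}L^td(y,z)\le T(x)e^{an}d(y,z).
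$$
For $n<t$ the same bound follows from $L^n\le T(x)e^{an}$. This proves (i).

For each $s\ge0$ with $f^sx\in\Lambda$, let $D_s$ be the image of $f^{-s}\circ\gamma_{f^sx}$. It is an embedded open disk in $W^a(x)$, tangent to $E^a$ everywhere. By Claim \ref{c:capture}, every point of $W^\beta(x)$, $\beta<b_0$, lies in $f^{-s}W^a_{\rm loc}(f^sx)\subset D_s$ for all large such $s$. This gives (iii) and the formula in (ii).

The points of a given $D_s$ satisfy \eqref{e:fast} with $\beta=a$ and a common $c_0$. So Claim \ref{c:capture} also gives $D_s\subset D_{s'}$ for all large visit times $s'$. Thus $W^a(x)$ is an increasing union of embedded open $C^1$ disks of the same dimension, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We treat flags and cones together by allowing several flags at each point. Fix dimensions $0=d_0<d_1<\dots<d_k=\dim M$. Let $\pi:\mathcal F\to M$ be the compact bundle of flags $V=(V_0\subset\dots\subset V_k)$ with $\dim V_i=d_i$, and let $\hat f$ be the homeomorphism of $\mathcal F$ induced by $Df$. Denote by $A_i^n(V)$ the map induced by $Df^n$ on $V_i/V_{i-1}$, with the quotient norms. Each $A_i$ is a continuous linear cocycle over $\hat f$.

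\begin{definition}
A compact set $\cK\subset\mathcal F$ is a \emph{flag family} for $\mu$ if there are a neighborhood $N$ of $\supp\mu$ and an open set $O$ with $\mu(O)>0$ with the following property. Whenever $y,fy,\dots,f^ny\in N$ and $y,f^ny\in O$, some flag $V$ at $y$ satisfies $V,\hat fV,\dots,\hat f^nV\in\cK$.

A \emph{lift} of $\mu$ is an $\hat f$-invariant probability measure on $\cK$ that projects to $\mu$. Let $I_i$ be the smallest closed interval containing the Lyapunov exponents of $A_i$ for all ergodic lifts, and put $\Sigma=I_1\cup\dots\cup I_k$.
\end{definition}

Lifts exist: lift long segments of a generic orbit and take a limit of the empirical measures. Since $\mu$ is ergodic, almost every ergodic component of a lift is a lift.

The graph of a continuous invariant flag on a compact neighborhood of $\supp\mu$ is a flag family. It carries a unique lift, and $I_i$ is the convex hull of the exponents of $\mu$ on $V_i/V_{i-1}$. The same is true for the closure of the graph of an invariant field of flags that is defined on an invariant open set of full measure and is continuous at $\mu$-almost every point. Indeed, this closure contains just one flag over each continuity point.

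\begin{theorem}\label{t:general}
Let $\mu$ be an ergodic measure of $f\in{\rm Diff}^1(M)$ with a flag family. For every $a<0$ outside $\Sigma$, conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{t:crit} hold. If $[a,0)\cap\Sigma=\emptyset$, then $W^s(x)=W^a(x)$ almost everywhere. The symmetric statements hold for unstable manifolds.
\end{theorem}

The intervals $I_i$ may overlap and may come in any order, and $\mu$ need not be hyperbolic. When the lift is unique and all quotients are one-dimensional, $\Sigma$ is the Lyapunov spectrum of $\mu$, because a triangular cocycle has the same exponents as its diagonal. In that case no assumption on the exponents remains.

\begin{corollary}\label{c:complete}
If $f\in{\rm Diff}^1(M)$ preserves a continuous complete flag, then for every ergodic measure $\mu$ the sets $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ manifolds for almost every $x$. So is the strong stable set $W^a(x)$, for each $a<0$ that is not an exponent. All of them are tangent at $x$ to the corresponding Oseledets subspaces.
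\end{corollary}

\subsection{Persistent gaps from flags}

The link with Section \ref{s:nonlinear} is the following.

\begin{proposition}\label{p:gap}
If $a<b$ and $[a,b]\cap\Sigma=\emptyset$, then $(a,b)$ is a persistent gap of $\mu$.
\end{proposition}

The underlying principle is classical: a triangular linear system inherits a dichotomy from its diagonal blocks (see for instance \cite{BP}). We need a nonuniform version, valid throughout a Bowen ball.

Write $\cE_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$. For a signed measure of total mass zero, let $\|\cdot\|_*$ be the supremum of its integrals against $1$-Lipschitz functions. This norm metrizes weak convergence of probability measures, and
\begin{equation}\label{e:emp}
\|\cE_n(x)-\cE_n(y)\|_*\le\delta\quad\text{for }y\in B_n(x,\delta).
\end{equation}
Let $(\varphi_n)$ be a sub-additive sequence of continuous functions on $\mathcal F$, so that $\varphi_{n+m}\le\varphi_n+\varphi_m\circ\hat f^n$. Cut $[0,n]$ into blocks of length $\ell$ in each of the $\ell$ possible ways and average. This gives
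\begin{equation}\label{e:subadd}
\varphi_n\le\frac1\ell\sum_{j<n}\varphi_\ell\circ\hat f^j+c_\ell,
\end{equation}
with $c_\ell$ independent of $n$. The next lemma is a relative form of the semi-uniform ergodic theorem of Schreiber \cite{Sch} and Sturman--Stark \cite{SS}.

\begin{lemma}\label{l:semi}
Suppose that $\lim\frac1n\int\varphi_n\,d\nu<\gamma$ for every ergodic lift $\nu$. Then there are $n_0$ and $\delta_0>0$ such that $\varphi_n(V)\le\gamma n$ whenever
$$
n\ge n_0,\qquad V,\dots,\hat f^nV\in\cK,\qquad\|\cE_n(\pi V)-\mu\|_*\le2\delta_0.
$$
\end{lemma}

\begin{proof}
Otherwise there are orbit segments in $\cK$, with lengths tending to infinity, that violate the conclusion and whose projected empirical measures tend to $\mu$. A limit $\nu$ of their empirical measures is a lift. By \eqref{e:subadd}, $\frac1\ell\int\varphi_\ell\,d\nu\ge\gamma$ for all $\ell$. Kingman's theorem and the ergodic decomposition of $\nu$ then contradict the hypothesis.
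\end{proof}

\begin{lemma}\label{l:windows}
Given $\eta\in(0,1)$ and $\delta_0>0$, there are $n_1$ and a compact set $\Lambda\subset O\cap\supp\mu$ of positive measure with the following property. If $x,f^nx\in\Lambda$, $0\le p<q\le n$ and $q-p\ge\eta\min\{p,n-q\}+n_1$, then $\|\cE_{q-p}(f^px)-\mu\|_*\le\delta_0$.
\end{lemma}

\begin{proof}
Let $\Delta_q=\sum_{j<q}(\delta_{f^jx}-\mu)$. By Birkhoff's theorem, for almost every $x$ there is $B(x)<\infty$ such that $\|\Delta_q\|_*\le\delta_0\eta q/8+B(x)$ for all $q$. If $q-p\ge\eta p$, then $\eta q\le2(q-p)$, and so
$$
\|\Delta_q-\Delta_p\|_*\le\tfrac12\delta_0(q-p)+2B(x).
$$
This is at most $\delta_0(q-p)$ when $q-p\ge4B(x)/\delta_0$. The case $q-p\ge\eta(n-q)$ is the same, using the backward orbit of $f^nx$ and a function $B'(f^nx)$. Choose $\Lambda$ so that $B$ and $B'$ are bounded on it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
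Let $\lambda=(a+b)/2$ and $\sigma=(b-a)/2$. Choose $\tau>\sigma$ with $[\lambda-\tau,\lambda+\tau]\cap\Sigma=\emptyset$, and put
$$
\varepsilon=\frac{\tau-\sigma}{k+1},\qquad c=\log L+|\lambda|+\tau,\qquad\eta=\varepsilon/c.
$$
Call the index $i$ \emph{low} if $I_i$ lies below $\lambda-\tau$, and \emph{high} otherwise. Define
$$
\varphi^i_n=\log\|e^{-\lambda n}A_i^n\|\ \ (i\text{ low}),\qquad\varphi^i_n=\log\|(e^{-\lambda n}A_i^n)^{-1}\|\ \ (i\text{ high}).
$$
These sequences are sub-additive, and Lemma \ref{l:semi} applies to each with $\gamma=-\tau$. Take common constants $n_0,\delta_0$, and then $\Lambda$ and $n_1\ge n_0$ from Lemma \ref{l:windows}. Choose $\delta\le\delta_0$ so that the $\delta$-neighborhoods of $\supp\mu$ and $\Lambda$ lie in $N$ and $O$ respectively.

Let $x,f^nx\in\Lambda$ and $y\in B_n(x,\delta)$. There is a flag $V$ at $y$ with $V,\dots,\hat f^nV\in\cK$. For $0\le p\le q\le n$ we have
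\begin{equation}\label{e:diag}
\varphi^i_{q-p}(\hat f^pV)\le-\tau(q-p)+\varepsilon\min\{p,n-q\}+cn_1.
\end{equation}
Indeed, if $q-p\ge\eta\min\{p,n-q\}+n_1$, this follows from the two lemmas and \eqref{e:emp}. Otherwise it follows from the trivial bound $\varphi^i_m\le(c-\tau)m$.

Let $v\in T_yM$ and $v_j=e^{-\lambda j}Df^jv$. Write $v_j=v_j^1+\dots+v_j^k$, where $v^i_j$ lies in the orthogonal complement of $Df^jV_{i-1}$ in $Df^jV_i$. Identify this complement with the quotient, and let $B^i_{q,p}=e^{-\lambda(q-p)}A_i^{q-p}(\hat f^pV)$. Then
$$
v^i_{p+1}=B^i_{p+1,p}v^i_p+g^i_p,\qquad\|g^i_p\|\le Le^{|\lambda|}\sum_{l>i}\|v^l_p\|.
$$
Put $\omega_s(j)=e^{-sj}\|v_0\|+e^{-s(n-j)}\|v_n\|$ and $s_i=\sigma+(i-1)\varepsilon$, so that $s_{k+1}<\tau$. We prove by downward induction on $i$ that
\begin{equation}\label{e:induct}
\|v^i_j\|\lesssim\omega_{s_i}(j),\qquad0\le j\le n.
\end{equation}
Here $\lesssim$ hides constants independent of $x,y,V,v,n,j$.

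Assume \eqref{e:induct} for all larger indices, and let $s=s_{i+1}$. Then $\|g^i_p\|\lesssim\omega_s(p)$; for $i=k$ we simply have $g^k_p=0$. Use the formula
\begin{align*}
v^i_j&=B^i_{j,0}v^i_0+\sum_{p=0}^{j-1}B^i_{j,p+1}g^i_p&&\text{if $i$ is low},\\
v^i_j&=(B^i_{n,j})^{-1}v^i_n-\sum_{p=j}^{n-1}(B^i_{p+1,j})^{-1}g^i_p&&\text{if $i$ is high}.
\end{align*}
Every time interval occurring here has $j$ as an endpoint. So the minimum in \eqref{e:diag} is at most $h=\min\{j,n-j\}$, and it vanishes for the first term of each formula. Since $\omega_s(p)\le e^{s|j-p|}\omega_s(j)$ and $s<\tau$, in both cases
$$
\|v^i_j\|\lesssim\omega_\tau(j)+e^{\varepsilon h}\sum_pe^{-\tau|j-p|}\omega_s(p)\lesssim e^{\varepsilon h}\omega_s(j)\le\omega_{s-\varepsilon}(j).
$$
This proves \eqref{e:induct}. Summing over $i$ gives $\|v_j\|\lesssim\omega_\sigma(j)$, which is \eqref{e:three}.
\end{proof}

\subsection{Proofs of Theorem \ref{t:general} and Theorem \ref{t:main}}

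\begin{proof}[Proof of Theorem \ref{t:general}]
Since $\Sigma$ is closed, there is $b>a$ with $[a,b]\cap\Sigma=\emptyset$. Apply Proposition \ref{p:gap} and Theorem \ref{t:crit}. If $[a,0)\cap\Sigma=\emptyset$, let $b$ run through a sequence increasing to $0$. Conclusion (iii) then gives $W^s(x)=\bigcup_{\beta<0}W^\beta(x)=W^a(x)$. For unstable manifolds, note that $\cK$ is also a flag family for $f^{-1}$, with $\Sigma$ replaced by $-\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to find a flag family with
\begin{equation}\label{e:zero}
\Sigma\cap(\chi^s,\chi^u)=\emptyset.
\end{equation}
Theorem \ref{t:general} then applies, and the bound $T(x)^{-2}$ on the radius follows from the bi-Lipschitz property of $\phi_x$.

In case (A), take the graph of the flag. In case (B), let $\cK$ consist of all flags $0\subset V_1\subset T_yM$ with $\dim V_1=\dim E^u$ and $V_1\subset\mathscr C(y)$. It is compact, and by the invariance of $\mathscr C$ it is a flag family with $O=M$. For almost every $x$, each such $V_1$ is a complement of $E^s(x)$. So its nonzero vectors have forward exponent at least $\chi^u$. Every class in $T_xM/V_1$ has a representative in $E^s(x)$, and so has forward exponent at most $\chi^s$. Hence $I_1\subset[\chi^u,\infty)$ and $I_2\subset(-\infty,\chi^s]$.
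\end{proof}

To compare with \cite[Theorem A]{CMZ2}, suppose that $F$ is a continuous invariant bundle on a compact neighborhood $N$ of $\supp\mu$. Suppose also that some $a<0$ lies strictly above the exponents on $F$ and strictly below those on $TM/F$. Theorem \ref{t:general} applies. For almost every $x$, each $y\in W^a(x)$ satisfies $\cE_n(y)\to\mu$. If the forward orbit of $y$ stays in $N$, Lemma \ref{l:semi} gives $F(y)\subset E^a(y)$, and the dimensions agree. So we also recover the tangency to $F$ proved in \cite{CMZ1,CMZ2}, without an invariant complement.

\section{Shadowing and horseshoes}

The maps $G_{x,n}$ also give a shadowing lemma. For continuous splittings, compare \cite[Theorem B]{CMZ2}.

\begin{theorem}\label{t:shadow}
Let $(-\sigma,\sigma)$ be a persistent gap of $\mu$. There are compact sets $\Lambda$ of measure arbitrarily close to $1$, each with constants $n_*,C_*,\alpha_0>0$, such that the following holds. Suppose that $0<\alpha\le\alpha_0$ and, for all $i\in\ZZ$,
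$$
n_i\ge n_*,\qquad x_i\in\Lambda,\qquad z_i:=f^{n_i}x_i\in\Lambda,\qquad d(z_i,x_{i+1})\le\alpha.
$$
Then there are points $y_i$ with $f^{n_i}y_i=y_{i+1}$ and
$$
d(f^jy_i,f^jx_i)\le C_*\alpha\,e^{-\sigma\min\{j,n_i-j\}},\qquad0\le j\le n_i.
$$
If the sequence $(x_i,n_i)$ is periodic, then $y_0$ is a hyperbolic periodic point.
\end{theorem}

\begin{proof}
We use Section \ref{s:nonlinear}, where now $\lambda=b_0=0$. Products carry the maximum norm. For nearby $x,z\in\Lambda$, let $J:T_zM\to T_xM$ be parallel transport. By the compactness of $\Lambda$ and the continuity of $P$, there is $\alpha_0<\rho/(2K)$ such that $d(x,z)\le\alpha_0$ implies
\begin{equation}\label{e:trans}
\|P_xD(\kappa_x\kappa_z^{-1})-JP_z\|\le\tfrac1{16},\qquad\|Q_xD(\kappa_x\kappa_z^{-1})-JQ_z\|\le\tfrac1{16}
\end{equation}
on the ball of radius $r$ in $T_zM$. Consequently the map
$$
\Theta_i=(P_{x_i}\kappa_{x_i},\ Q_{z_{i-1}}\kappa_{z_{i-1}})
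$$
is injective on $B(z_{i-1},r)$. Indeed, if two points have the same image, the difference $u$ of their $\kappa_{z_{i-1}}$-coordinates satisfies $Qu=0$ and $\|Pu\|\le\|u\|/16$. In the same way, $D\Theta_i$ and its inverse are uniformly bounded.

Let $v$ be based in $B_{n_i}(x_i,r/2)$. Write $D\Theta_iv=(\dot p,\dot q)$ and $D\Theta_{i+1}Df^{n_i}v=(\dot p',\dot q')$. In the notation of Lemma \ref{l:apriori}, $\dot p=P\xi$ and $\dot q'=Q\zeta$. By \eqref{e:trans}, $\|\dot q\|\le\|Q\xi\|+\|\xi\|/16$ and $\|\dot p'\|\le\|P\zeta\|+\|\zeta\|/16$. So \eqref{e:cross} gives
\begin{equation}\label{e:half}
\max\{\|\dot p'\|,\|\dot q\|\}\le\tfrac18\big(\|\xi\|+\|\zeta\|\big)\le\tfrac12\max\{\|\dot p\|,\|\dot q'\|\}.
\end{equation}

Write $G_i=G_{x_i,n_i}$. On sequences $w=(w_i)$ with $w_i\in R_{x_i,n_i}$ and $\sup_i\|w_i\|\le2K\alpha$, define
$$
(\mathcal Tw)_i=\big(P_{x_i}\kappa_{x_i}f^{n_{i-1}}G_{i-1}(w_{i-1}),\ Q_{z_i}\kappa_{z_i}G_{i+1}(w_{i+1})\big).
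$$
By \eqref{e:half}, $\mathcal T$ is $\frac12$-Lipschitz for the supremum norm, and $\|\mathcal T0\|\le K\alpha$. So it has a unique fixed point $w$. Put $y_i=G_i(w_i)$. The fixed point equation says that $f^{n_i}y_i$ and $y_{i+1}$ have the same image under $\Theta_{i+1}$, so they coincide. The distance estimate follows from \eqref{e:lip}, with $C_*=4KC$. Periodic data give a periodic fixed point, by uniqueness.

Finally, \eqref{e:half} shows that $\|\dot p\|\le\|\dot q\|$ implies $\|\dot q'\|\ge2\|\dot q\|$ and $\|\dot p'\|\le\frac12\|\dot q'\|$. Likewise $\|\dot q'\|\le\|\dot p'\|$ implies $\|\dot p\|\ge2\|\dot p'\|$ and $\|\dot q\|\le\frac12\|\dot p\|$. These are the usual cone conditions for hyperbolicity \cite[Chapter 6]{KH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:horse}]
By \eqref{e:zero} and Proposition \ref{p:gap}, Theorem \ref{t:shadow} applies. The rest is Katok's counting argument. Put $h=h_\mu(f)$. The Brin--Katok formula \cite{BK} states that
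$$\lim_{\eta\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\eta))=h$$
almost everywhere. So there are $\eta<\varepsilon/2$ and a set $\Lambda_1\subset\Lambda$ of positive measure such that
$$
\mu(B_n(x,\eta))\le e^{-n(h-\varepsilon/2)},\qquad\|\cE_n(x)-\mu\|_*<\varepsilon/2
$$
for all $x\in\Lambda_1$ and all $n$ beyond a fixed threshold. Choose $\alpha\le\alpha_0$ with $C_*\alpha<\eta/2$, and a set $\Lambda_2\subset\Lambda_1$ of positive measure and diameter at most $\alpha$.

By ergodicity, $\mu(\Lambda_2\cap f^{-n}\Lambda_2)\ge\mu(\Lambda_2)^2/2$ for infinitely many $n$. Fix a large such $n$ and a maximal set $Y\subset\Lambda_2\cap f^{-n}\Lambda_2$ with $x'\notin B_n(x,\eta)$ for distinct $x,x'\in Y$. The balls $B_n(x,\eta)$, $x\in Y$, cover $\Lambda_2\cap f^{-n}\Lambda_2$, so $\#Y>e^{n(h-\varepsilon)}$.

Apply Theorem \ref{t:shadow}, with $n_i=n$, to each $(x_i)\in Y^{\ZZ}$. The map $(x_i)\mapsto y_0$ intertwines the shift with $f^n$. It is injective because $C_*\alpha<\eta/2$. It is continuous: if two sequences agree for $|i|\le m$, then by \eqref{e:half} the zeroth entries of their fixed points differ by at most $2^{1-m}\rho$.

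Let $H_0$ be its image. The cone conditions show that $H$ is uniformly hyperbolic, and $h_{\rm top}(f|_H)\ge\frac1n\log\#Y>h-\varepsilon$. By \eqref{e:emp}, $\|\cE_n(y)-\mu\|_*<\varepsilon$ on $H_0$. Hence every invariant measure on $H$ is within $\varepsilon$ of $\mu$.
\end{proof}

The proof used only a flag family with $0\notin\Sigma$. On surfaces this gives a statement that mentions no measure.

\begin{corollary}
Let $f$ be a $C^1$ diffeomorphism of a closed surface with $h_{\rm top}(f)>0$. If $f$ preserves a continuous line field outside a finite invariant set, then $h_{\rm top}(f)$ is the supremum of the entropies of hyperbolic sets $H$ as in Theorem \ref{t:horse}.
\end{corollary}

\begin{proof}
An ergodic measure of positive entropy gives no mass to the finite set. It is hyperbolic, by Ruelle's inequality \cite{R78} for $f$ and $f^{-1}$. The closure of the graph of the line field is a flag family whose $\Sigma$ consists of the two exponents. Conclude by the variational principle.
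\end{proof}

\section{Examples and proof of Theorem \ref{t:counter}}\label{s:ex}

Let $g$ be a linear Anosov automorphism of $\TT^2$, with eigendirections $E^s_g$ and $E^u_g$. Fix a smooth function $\varphi:\TT^2\to\RR$ with $\varphi(0)=0$ and $\int\varphi\,d{\rm Leb}>0$.

\subsection{Systems with no continuous splitting}

Every $C^1$ diffeomorphism of $\TT^2\times\TT\times\TT$ of the form
$$
f(\theta,s,t)=(g\theta,\ f_1(\theta,s),\ f_2(\theta,s,t))
$$
preserves the complete flag obtained by adding successively $\partial_t$, $\partial_s$, $E^u_g$ and $E^s_g$. So Corollary \ref{c:complete} applies to all its ergodic measures.

For a specific case, let $\psi^\tau$ be a smooth flow on $\TT$ fixing $0$ with derivative $e^\tau$. Let $h:\TT\to\RR$ be any $C^1$ function with $h(0)=0$ and $h'(0)=1$. Take
$$
f(\theta,s,t)=\big(g\theta,\ \psi^{-\varphi(\theta)}(s),\ \psi^{\varphi(\theta)}(t)+h(s)\big),\qquad\mu={\rm Leb}\times\delta_{(0,0)}.
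$$
The exponents of $\mu$ are those of $g$ together with $\pm\int\varphi$, so (A) holds. At the origin, $Df$ is the direct sum of $g$ and a nontrivial unipotent Jordan block. A continuous extension of $E^s\oplus E^u$ to $\supp\mu$ would give two complementary invariant planes there, containing $E^s_g$ and $E^u_g$ respectively. Both would have to contain the only eigendirection of the Jordan block, which is impossible. So the Oseledets splitting is neither continuous on the support nor dominated.

For (B), let $h:\TT\to\TT$ be $C^1$, with $h(0)=0$, $h'(0)=0$ and $h'>0$ elsewhere. Consider the area-preserving map
$$
f(s,t)=(s+t+h(s),\ t+h(s))
$$
of $\TT^2$. The cone field $\{\dot s\dot t\ge0\}$ is invariant. The only invariant measure carried by $\{s=0\}$ is $\delta_0$. For every other ergodic $\mu$, at almost every point all nonzero vectors of the cone have exponent at least $\int\log(1+h'(s))\,d\mu>0$. So $\mu$ is hyperbolic and satisfies (B). Again $Df(0)$ is a Jordan block, so no invariant splitting extends to the origin.

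\subsection{A continuous splitting on the support is not enough}

We use the theorem of Ma\~n\'e and Bochi \cite[Theorem C]{Bo} in the following form: over $(g,{\rm Leb})$, a generic continuous map $\TT^2\to SL(2,\RR)$ defines a cocycle that is either uniformly hyperbolic or has zero exponents. The idea is to insert cocycles with small exponents at smaller and smaller distances from an invariant torus.

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $A(\theta)={\rm diag}(e^{\varphi(\theta)},e^{-\varphi(\theta)})$. Take a smooth vector field on $\TT^2$ equal to $(v_1,-v_2)$ near $0$, and let $h_\theta$ be its time-$\varphi(\theta)$ map. Then $f_0(\theta,v)=(g\theta,h_\theta v)$ is a diffeomorphism, and $h_\theta v=A(\theta)v$ for $|v|\le r_0$, where $|v|=d(v,0)$ and $r_0>0$ is small. Fix $\varepsilon\in(0,1)$ and $L>1+\max\|A\|$ such that every map $3\varepsilon$-close to $f_0$ in the $C^1$ sense is an $L$-bi-Lipschitz diffeomorphism.

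Since $A(0)$ is the identity, $A$ is a limit of cocycles that are elliptic at the fixed point $0$. This condition is open and excludes uniform hyperbolicity. By the quoted theorem and upper semicontinuity of the top exponent, there are smooth maps $A_k:\TT^2\to SL(2,\RR)$, $k\ge1$, with $\|A_k-A\|_{C^0}\le2^{-k}\varepsilon$ and top exponent less than $1/k$.

Put $s_0=r_0$. We choose $r_k,N_k,M_k,s_k$ inductively, in this order. Take $0<r_k<s_{k-1}/100$ with $10r_k\|A_k-A\|_{C^1}\le2^{-k}\varepsilon$. Take $N_k\ge k$ with $e^{-N_k/k}\le r_k$, and let
$$
Z_k^\pm=\{\tau\in\TT^2:\ d(g^{\pm n}\tau,0)\le e^{-n/k}\text{ for all }n\ge N_k\}.
$$
The forward (respectively backward) orbits of the points of $\theta+Z_k^\pm$ approach that of $\theta$ uniformly. So Birkhoff's theorem and the analogue of \eqref{e:subadd} give
$$
\limsup_{n\to\infty}\frac1n\sup_{\tau\in Z_k^\pm}\log\|A_k^{\pm n}(\theta+\tau)\|<\frac1k
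$$
for almost every $\theta$. Hence there is $M_k\ge kN_k$ such that, for $\theta$ outside a set of measure $2^{-k}$ and for both signs,
\begin{equation}\label{e:slow}
\|A_k^{\pm M_k}(\theta+\tau)\|\le e^{M_k/k}\quad\text{for all }\tau\in Z_k^\pm.
\end{equation}
Finally take $0<s_k<\min\{r_k,L^{-M_k}/k\}$.

Let $\beta_k:\RR\to[0,1]$ be smooth, supported in $[s_k/10,10r_k]$, equal to $1$ on $[s_k,r_k]$, and such that $|t\beta_k'(t)|\le1$. The supports are disjoint. Define
$$
f(\theta,v)=\Big(g\theta,\ h_\theta v+\sum_{k\ge1}\beta_k(|v|)\big(A_k(\theta)-A(\theta)\big)v\Big).
$$
The $k$-th term has $C^1$ norm at most $3\cdot2^{-k}\varepsilon$, so $f$ is an $L$-bi-Lipschitz $C^1$ diffeomorphism. On $\TT^2\times\{0\}$ its derivative is $g\oplus A(\theta)$. Thus $\mu={\rm Leb}\times\delta_0$ is ergodic and hyperbolic, with $E^u=E^u_g\oplus\RR(1,0)$ and $E^s=E^s_g\oplus\RR(0,1)$.

By the Borel--Cantelli lemma, almost every $\theta$ satisfies \eqref{e:slow} for all large $k$. Fix such a $\theta$, and suppose that $(\theta',v)\in W^s(\theta,0)$ with $v\ne0$. Write $f^n(\theta',v)=(g^n\theta',v_n)$. For large $k$, exponential convergence gives $\theta'-\theta\in Z_k^+$ and $|v_n|\le e^{-n/k}\le r_k$ for $n\ge N_k$. Also $|v_n|\ge L^{-n}|v|\ge s_k$ for $n\le M_k$. So between the times $N_k$ and $M_k$ the fiber coordinate is moved by $A_k$:
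$$
v_{M_k}=A_k^{M_k}(\theta')\,A_k^{N_k}(\theta')^{-1}v_{N_k}.
$$
A matrix in $SL(2,\RR)$ has the same norm as its inverse. Therefore $|v_{M_k}|\ge e^{-M_k/k}L^{-2N_k}|v|$. Since $M_k\ge kN_k$, we get $\frac1{M_k}\log|v_{M_k}|\to0$, which contradicts exponential convergence.

Hence $W^s(\theta,0)=W^s_g(\theta)\times\{0\}$, where $W^s_g(\theta)$ is the stable line of $g$. The same argument for negative times gives $W^u(\theta,0)=W^u_g(\theta)\times\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} F.~Abdenur, C.~Bonatti and S.~Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. \textbf{183} (2011), 1--60.

\bibitem{AB} A.~Avila and J.~Bochi, \emph{Nonuniform hyperbolicity, global dominated splittings and generic properties of volume-preserving diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2883--2907.

\bibitem{BLT} X.~Bai, W.~Lin and X.~Tian, \emph{Pesin's entropy formula on attractors with continuous invariant splittings}, arXiv:2610.32820.

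\bibitem{BV} L.~Barreira and C.~Valls, \emph{Existence of stable manifolds for nonuniformly hyperbolic $C^1$ dynamics}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 307--327.

\bibitem{BP} F.~Battelli and K.~Palmer, \emph{Criteria for exponential dichotomy for triangular systems}, J. Math. Anal. Appl. \textbf{428} (2015), 525--543.

\bibitem{Bo} J.~Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1667--1696.

\bibitem{BCS} C.~Bonatti, S.~Crovisier and K.~Shinohara, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory revisited}, J. Mod. Dyn. \textbf{7} (2013), 605--618.

\bibitem{BK} M.~Brin and A.~Katok, \emph{On local entropy}, Geometric dynamics, Lecture Notes in Math., vol. 1007, Springer, 1983, 30--38.

\bibitem{CMZ1} Y.~Cao, Z.~Mi and R.~Zou, \emph{$C^1$ Pesin (un)stable manifolds without domination}, arXiv:2402.11263.

\bibitem{CMZ2} Y.~Cao, Z.~Mi and R.~Zou, \emph{Stable manifolds, horseshoes and Lyapunov exponents for $C^1$ diffeomorphisms without domination}, arXiv:2512.01269.

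\bibitem{G} K.~Gelfert, \emph{Horseshoes for diffeomorphisms preserving hyperbolic measures}, Math. Z. \textbf{283} (2016), 685--701.

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math., vol. 583, Springer, 1977.

\bibitem{K80} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, with a supplement by A.~Katok and L.~Mendoza, Cambridge University Press, 1995.

\bibitem{M77} R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem{M84} R.~Ma\~n\'e, \emph{Oseledec's theorem from the generic viewpoint}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984, 1269--1276.

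\bibitem{P76} Ya.~Pesin, \emph{Families of invariant manifolds that correspond to nonzero characteristic exponents}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1332--1379.

\bibitem{Pl} R.~Plastock, \emph{Homeomorphisms between Banach spaces}, Trans. Amer. Math. Soc. \textbf{200} (1974), 169--183.

\bibitem{Pugh} C.~Pugh, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory}, Publ. Math. IH\'ES \textbf{59} (1984), 143--161.

\bibitem{R78} D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{R79} D.~Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{Sch} S.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations \textbf{148} (1998), 334--350.

\bibitem{Sh} L.~Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

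\bibitem{SS} R.~Sturman and J.~Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity \textbf{13} (2000), 113--143.

\bibitem{W} M.~Wojtkowski, \emph{Invariant families of cones and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 145--161.

\end{thebibliography}

\end{document}
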